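\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\tB}{\widetilde{\mathrm{Burn}}}
\newcommand{\nv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
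\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Equivariant Burnside groups]{Equivariant Burnside groups: Quotients and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present equivariant Burnside groups by smooth varieties and geometric relations, over any field of characteristic zero. We use this to construct push-forwards along all homomorphisms of finite groups, power operations, and norms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Fix a field $k$ of characteristic zero and a finite group $G$. Assuming that $k$ has enough roots of unity, Kresch and Tschinkel \cite{BnG}, extending \cite{KoT} and \cite{KPT}, attached a class
\[ [X]\in \Burn_n(G) \]
to every smooth quasiprojective $n$-dimensional variety $X$ with a generically free $G$-action. The \emph{naive class} $\nv{X}$ is a sum of symbols, which record the stabilizers, function fields, and normal weights of the strata of a suitable model. The class $[X]$ is obtained from it by adding boundary terms. For projective $X$ the two agree and give a $G$-birational invariant.

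By \cite[Thm.\ 7.2]{struct}, restriction of actions to a subgroup $G'\subset G$ induces a unique homomorphism
\[ \Burn_n(G)\to \Burn_n(G'). \]
Products were constructed in the same paper, and the combinatorial versions of both operations were studied further in \cite{TYZ}. A recent account of the theory is \cite{survey}.

Restriction is one of three functors attached to a homomorphism $\varphi\colon G'\to G$. The pullback $\varphi^*$, from $G$-varieties to $G'$-varieties, has left and right adjoints
\[ \varphi_!X=(G\times X)/G',\qquad \varphi_*X=\Map_{G'}(G,X). \]
The first includes induction and quotients by normal subgroups. The second, for injective $\varphi$, is the \emph{norm}. We determine exactly which of these functors descend to Burnside groups.

In Section \ref{sec.gen} we define, with no condition on roots of unity, a group $\tB(G)=\bigoplus_n\tB_n(G)$ with
\begin{equation}
\label{eqn.split}
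\tB_n(G)\cong\bigoplus_{\Gamma}\Burn_n(N_G(\Gamma)/\Gamma),
\end{equation}
where $\Gamma$ runs over subgroups of $G$, up to conjugacy. It receives classes $[X]$ and $\nv X$ of all normal quasiprojective varieties with $G$-action. The summand indexed by $\Gamma$ accounts for actions with generic stabilizer $\Gamma$. Recall that a map of abelian groups is \emph{polynomial} if all its iterated differences of some fixed order vanish.

\begin{theo}
\label{thm.main}
Let $k$ be any field of characteristic zero, and $\varphi\colon G'\to G$ any homomorphism of finite groups.
\begin{itemize}
\item[(i)] There are unique homomorphisms
\[ \varphi^*\colon \tB_n(G)\to \tB_n(G'),\qquad \varphi_!\colon \tB_n(G')\to \tB_n(G) \]
with $\varphi^*[X]=[\varphi^*X]$ and $\varphi_![X]=[\varphi_!X]$ for all $X$.
\item[(ii)] For $m\ge 0$ there is a unique polynomial map
\[ P_m\colon \tB(G)\to \tB(G\wr \fS_m) \]
with $P_m[X]=[X^m]$ for all $X$.
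\item[(iii)] If $\varphi$ is injective, there is a unique polynomial map
\[ \varphi_*\colon \tB(G')\to \tB(G) \]
with $\varphi_*[X]=[\varphi_*X]$ for all $X$. Otherwise, no map of sets has this property, even for smooth projective generically free $X$.
\end{itemize}
These maps are also compatible with naive classes. They restrict to
\[ \varphi_!\colon \Burn_n(G')\to \Burn_n(G) \]
for every $\varphi$, to $\varphi^*\colon \Burn_n(G)\to \Burn_n(G')$ for injective $\varphi$, and, for $n\ge 1$, to
\[ P_m\colon \Burn_n(G)\to \Burn_{mn}(G\wr\fS_m),\quad
\varphi_*\colon \Burn_n(G')\to \Burn_{[G:G']n}(G). \]
\end{theo}

The theorem of \cite{struct} is the case of $\varphi^*$, with $\varphi$ injective and with roots of unity in $k$. To our knowledge, the quotient maps, powers, and norms are new also over $\mathbb C$. Unlike restriction, they take us out of the class of models on which symbols are read off: quotients are singular, and powers have nonabelian stabilizers. We construct them from a presentation that makes no mention of symbols, in the spirit of Bittner's presentation of the Grothendieck ring \cite{bittner}.

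\begin{theo}
\label{thm.pres}
The naive class identifies $\tB(G)$ with the abelian group generated by isomorphism classes of smooth quasiprojective $G$-varieties, subject to $\nv{\emptyset}=0$ and the following relations:
\begin{itemize}
\item[\textbf{(R1)}] $\nv{X'}=\nv{X}$, for $X'\to X$ equivariant, projective, and birational;
\item[\textbf{(R2)}] $\nv{W}-\nv{W\setminus f^{-1}Z}=\nv{X}-\nv{X\setminus Z}$, for $f\colon W\to X$ equivariant, \'etale, and an isomorphism over an invariant reduced closed subscheme $Z$;
\item[\textbf{(R3)}] $\nv{X\times \A^1}=\nv{X\times \G_m}$, with trivial action on the second factors.
\end{itemize}
\end{theo}

Theorem \ref{thm.pres} is proved in Section \ref{sec.local}. In Section \ref{sec.bdry} we localize the boundary terms of $[X]$, and in Sections \ref{sec.res}--\ref{sec.pow} we prove Theorem \ref{thm.main}. We also obtain:
\begin{itemize}
\item a formula for the class of $X/N$ in terms of the symbols of $X$ (Proposition \ref{prop.formula}),
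\item structures of biset functor and Tambara functor, and symmetric powers (Section \ref{sec.appl}).
\end{itemize}

Several ideas come from earlier work. Proposition \ref{prop.mu} is a pointwise form of \cite[Thm.\ 5.1]{BnG}, and punctured normal bundles are taken from \cite[\S 5]{BnG}. The description of symbols by lattices and cones goes back to \cite{KPT}. The exponential law in Section \ref{sec.pow} is familiar from power structures on Grothendieck rings \cite{GLM}, and the use of polynomial maps from \cite{tambara}.

\section{Generalities}
\label{sec.gen}

We use the following conventions.
\begin{itemize}
\item A \emph{$G$-variety} is a normal quasiprojective $k$-scheme with an arbitrary $G$-action. It may be empty, disconnected, or of mixed dimension. Morphisms are equivariant, subsets are invariant, and vector bundles are $G$-linearized.
\item A \emph{modification} is a projective birational morphism.
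\item A \emph{$G$-point} $F$ is a finite disjoint union of spectra of finitely generated fields over $k$, with a $G$-action that is transitive on components. Thus $F=G\times^S\Spec(K)$. The kernel $H$ of the action of $S$ on $K$ is the \emph{inertia group}, and $\dim F$ denotes the transcendence degree of $K$.
\item An \emph{orbit} in $X$ is the $G$-point $F=Gx$ determined by a point $x$, not necessarily closed. For smooth $X$, the spaces $(\fm_x/\fm_x^2)^\vee$ form a vector bundle $T_FX$ on $F$.
\item A \emph{neighborhood} of $F\subset X$ is an \'etale morphism $W\to X$, with an orbit in $W$ mapping isomorphically to $F$. After shrinking $W$, this orbit is the full pre-image of $F$.
\item For a line bundle $L$, the complement of the zero section is $L^\circ$.
\end{itemize}
A normal quasiprojective $G$-scheme over a $G$-point $F$ is the generic fiber of a $G$-variety over a smooth base with generic orbit $F$. We apply local notions to such a scheme by spreading it out in this way.

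\begin{lemm}
\label{lem.bundles}
Let $E$ be a vector bundle on $F=G\times^S\Spec(K)$.
\begin{itemize}
\item[(i)] Every subbundle of $E$ has a complement. If $H$ acts trivially on $E$, then $E$ is trivial. In particular, $\Pic^G(F)\subseteq \Hom(H,K^\times)$.
\item[(ii)] Let $A\subseteq \Pic^G(F)$ be a subgroup whose common kernel in $H$ acts trivially on $E$. Then $E$ is a sum of line bundles with classes in $A$, and these classes are unique up to order.
\end{itemize}
\end{lemm}

\begin{proof}
We view $E$ as a semilinear representation of $S$. Part (i) follows by averaging and Galois descent. In (ii), the quotient of $H$ by the common kernel is abelian, with full character group $A$. Hence
\[ E=\bigoplus_{L\in A}L\otimes (E\otimes L^{-1})^H, \]
and the second factors are trivial by (i).
\end{proof}

\begin{lemm}
\label{lem.linear}
Let $F$ be an orbit in a smooth $G$-variety $X$. Then $F\subset X$ and the zero section $F\subset T_FX$ have a common neighborhood. Given a normal crossing divisor $D$, and a smooth subvariety $C$ having normal crossings with $D$, we may arrange that $D$ and $C$ correspond to their tangent cones.
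\end{lemm}

\begin{proof}
By inducing neighborhoods from $S$, we may suppose $G=S$. Let $(R,\fm)$ be the henselized local ring, with residue field $K$. By averaging, lift a transcendence basis of $K^S$ to $R^S$. The elements of $R$ algebraic over the field generated by these lifts form an $S$-stable coefficient field, which we identify with $K$.

Choose a finite Galois extension $K'/K^S$, containing $K$, such that the branches of $D$, and $C$, are coordinate subspaces for a regular system of parameters of $R\otimes_KK'$. Consider the $K'$-linear sections of
\[ \fm\otimes_K K'\to (\fm/\fm^2)\otimes_K K' \]
that send the conormal space of each branch, and of $C$, into the corresponding ideal. They form a nonempty affine space, stable under the finite group $S\times_{S/H}\Gal(K'/K^S)$. Averaging gives a fixed section, which descends to an $S$-equivariant section of $\fm\to\fm/\fm^2$.

This section identifies $R$ with the henselization of $\Sym_K(\fm/\fm^2)$ at the origin, and $D$ and $C$ with their tangent cones. Since $R$ is the colimit of the coordinate rings of equivariant neighborhoods, the identification is defined on one of them.
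\end{proof}

For smooth $X$, we call an orbit $F$ \emph{null} if $T_FX$ has a trivial summand of rank one. By Lemmas \ref{lem.bundles} and \ref{lem.linear}, a point with inertia group $H$ is non-null exactly when it is a generic point of $X^H$. So there are only finitely many non-null orbits.

We call $X$ \emph{split} if it is smooth and every $T_FX$ is a sum of line bundles. By the same lemmas, an equivalent condition on smooth $X$ is:
\begin{itemize}
\item[$(*)$] every orbit $Gx$ carries line bundles whose common kernel in the inertia group of $x$ acts trivially on the component of $X$ through $x$.
\end{itemize}
A \emph{toric fibration} over $Z$ is the twist of a smooth quasiprojective toric variety by a torsor $L_1^\circ\times_Z\dots\times_ZL_r^\circ$.

\begin{lemm}
\label{lem.split}
\
\begin{itemize}
\item[(i)] Every $G$-variety has a split modification.
\item[(ii)] If $X$ is split, then so are its smooth modifications, and all $G$-varieties \'etale over $X$.
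\item[(iii)] A toric fibration over a split base is split. A point that is not generic in a torus orbit of its fiber is null.
\end{itemize}
\end{lemm}

\begin{proof}
For (i), we may suppose that $X$ is irreducible and the action is faithful. Let $V$ be a faithful representation over $k$. An invariant basis of $V\otimes k(X)$ gives an equivariant rational map from $X$ to the variety of complete flags in $V$. On an equivariant resolution of its graph, the tautological line bundles verify $(*)$.

In (ii), pull back the line bundles in $(*)$, respectively the decompositions of the bundles $T_FX$. In (iii), pull back the line bundles in $(*)$ together with the $L_i$. An inertia group acts on the fiber through the torus, so it fixes the whole torus orbit of the point in question. This gives the last assertion.
\end{proof}

Besides equivariant resolution of singularities, we use the following form of weak factorization. It is \cite[Thm.\ 1.3.3]{AT}, whose functoriality gives the equivariance.

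\medskip
\noindent
\textbf{Factorization.} \emph{Let $X'\to X$ be a modification of smooth $G$-varieties, and $D\subset X$ a normal crossing divisor, possibly empty, whose pre-image has normal crossings. Then $X'$ and $X$ are connected by blow-ups and blow-downs along smooth invariant centers. All intermediate varieties are modifications of $X$. In each of them the pre-image of $D$ is a normal crossing divisor, and the centers have normal crossings with it.}

\medskip

A \emph{symbol} of degree $n$ consists of a $G$-point $F$ and a sum $E$ of $n-\dim F$ line bundles on $F$, up to isomorphism. We write it as
\[ (F;E)=(F;b_1,\dots,b_r),\qquad b_i\in \Pic^G(F). \]
Let $F_{b_1,\dots,b_r}$ denote the generic orbit of the total space of $E$. We omit pullbacks from the notation.

\begin{defi}
The group $\tB_n(G)$ is generated by the symbols of degree $n$, subject to the following relations.

\medskip
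\noindent
\textbf{(V):} $(F;b_1,\dots,b_r)=0$ if some $b_i=0$.

\medskip
\noindent
\textbf{(B):} With $\gamma=(b_3,\dots,b_r)$,
\[ (F;b_1,b_2,\gamma)=(F;b_1,b_2-b_1,\gamma)+(F;b_2,b_1-b_2,\gamma)+(F_{b_1-b_2};b_2,\gamma). \]
\end{defi}

The \emph{kernel} of a symbol is the common kernel $\Gamma\subseteq H$ of the $b_i$, taken up to conjugacy in $G$. It is the same for all terms of \textbf{(B)}, so $\tB_n(G)$ is graded by kernels. We write $\Burn_n(G)$ for the summand with trivial kernel. A symbol with kernel conjugate to $\Gamma$ is induced from a unique symbol for $N_G(\Gamma)/\Gamma$ with trivial kernel, supported on the components of $F$ where the kernel equals $\Gamma$. This gives \eqref{eqn.split}.

\begin{prop}
When $k$ contains the roots of unity of order $|G|$, the group $\Burn_n(G)$ is the equivariant Burnside group of \cite{BnG}, \cite{struct}.
\end{prop}

\begin{proof}
We use the generators $(H,Y\curvearrowright K,\beta)$ with $K$ a field, as in \cite[\S 4]{toric}. With $Y=S/H$, put $F=G\times^S\Spec(K)$. Assumption 1 of \cite[\S 2]{struct} says that $\Pic^G(F)=H^\vee$, so we obtain a symbol $(F;\beta)$ with trivial kernel. Conversely, if a symbol has trivial kernel, then $H$ is abelian and the $b_i$ generate $H^\vee$. Thus Assumption 1 holds, and $S$ centralizes $H$ by \cite[Lemma 2.1]{struct}.

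Reordering and conjugation correspond to isomorphisms of symbols, and $F_b$ is Construction \textbf{(A)}. Modulo \textbf{(V)}, relation \textbf{(B)} is \textbf{(B2)} when all $b_i$ are nonzero. It is \textbf{(B1)} when exactly one of $b_1,b_2$ vanishes and no entry of $\gamma$ does. In the remaining cases it is vacuous.
\end{proof}

\section{Local classes}
\label{sec.local}

For an orbit $F$ in a split $G$-variety $X$, put
\[ \mu_X(F):=(F;T_FX). \]
This vanishes on null orbits. For any invariant set $Z$ of points of $X$, let $\mu_X(Z)$ be the sum over the orbits in $Z$.

\begin{prop}
\label{prop.mu}
If $\pi\colon X'\to X$ is a modification of split $G$-varieties, then $\mu_{X'}(\pi^{-1}F)=\mu_X(F)$ for every orbit $F$.
\end{prop}

\begin{proof}
By factorization and Lemma \ref{lem.split}(ii), it suffices to treat the blow-up of a smooth center $C\supset F$. We use induction on its codimension $c$. By Lemmas \ref{lem.bundles} and \ref{lem.linear}, we may suppose that $X=L_1\oplus\dots\oplus L_r$ over $F$, with $L_i$ of class $b_i$, and that $C$ is defined by the first $c$ coordinates. For $c=1$ there is nothing to prove.

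For $c=2$ we have $\pi^{-1}F=\bP(L_1\oplus L_2)$. The two distinguished sections and the generic orbit contribute the three terms on the right of \textbf{(B)}. The other orbits are null, by Lemma \ref{lem.split}(iii).

For $c\ge 3$, let $C'\supset C$ be defined by the first $c-1$ coordinates. The blow-up of the product of the ideals of $C$ and $C'$ arises in two ways:
\begin{itemize}
\item blow up $C$, then the proper transform of $C'$, of codimension $c-1$;
\item blow up $C'$, then the pre-image of $C$, which is smooth of codimension $2$.
\end{itemize}
The induction hypothesis applies to three of these four blow-ups, and the assertion for $\pi$ follows.
\end{proof}

For an arbitrary $G$-variety $X$, choose a split modification $\pi\colon X'\to X$ and put
\[ \mu_X(Z):=\mu_{X'}(\pi^{-1}Z),\qquad \nv{X}:=\mu_X(X). \]
This is well defined, since any two split modifications are dominated by a third. The models used in \cite{BnG} satisfy $(*)$, by Assumption 2 there, so $\nv X$ extends the naive class of that paper.

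\begin{lemm}
\label{lem.mu}
\
\begin{itemize}
\item[(i)] For every modification $\pi\colon X'\to X$ we have $\mu_{X'}(\pi^{-1}Z)=\mu_X(Z)$.
\item[(ii)] If $W\to X$ is a neighborhood of $F$, then $\mu_W(F)=\mu_X(F)$.
\item[(iii)] The function $\mu_{X\times \A^1}$ vanishes on all orbits in $X\times\{0\}$.
\end{itemize}
\end{lemm}

\begin{proof}
Part (i) is clear. Let $X'\to X$ be a split modification. Then $W\times_XX'$ is a split modification of $W$, with the same symbols over $F$ as $X'$. Also, $X'\times\A^1$ is split, and its orbits over $0$ are null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pres}]
Let $B$ be the group in the statement, with generators denoted by $e(X)$. By Lemma \ref{lem.mu}, there is a homomorphism $B\to\tB(G)$ with $e(X)\mapsto\nv X$.

For $Z$ locally closed in a smooth $X$, put
\[ e_X(Z):=e(O)-e(O\setminus Z), \]
where $O$ is open and contains $Z$ as a closed subset. By \textbf{(R2)}, this does not depend on $O$, and is preserved by \'etale morphisms that are isomorphisms over $Z$. It is additive for the decomposition of $Z$ into a closed subset and its complement. By \textbf{(R1)}, it is preserved by pre-images under smooth modifications.

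We claim that $e_X(Z)=0$ if all orbits in $Z$ are null. By noetherian induction, it is enough to prove this for some nonempty open subset of $Z$. Lemma \ref{lem.linear}, applied at a generic orbit of $Z$, reduces us to the case $X=Y\times\A^1$ and $Z=Z_1\times\{0\}$, with $Z_1$ closed in $Y$. There the claim follows from \textbf{(R3)} for $Y$ and for $Y\setminus Z_1$.

Given an orbit $F$, choose a dense open subset $Z$ of its closure in which all other orbits are null. By the claim,
\[ \lambda_X(F):=e_X(Z) \]
is independent of $Z$, and it vanishes if $F$ is null. Noetherian induction gives
\[ e_X(Z)=\sum_{F\subset Z}\lambda_X(F) \]
for every locally closed $Z$. By Lemma \ref{lem.linear}, $\lambda_X(F)$ depends only on $(F,T_FX)$. So $\lambda$ defines a function on symbols, which satisfies \textbf{(V)}.

For a smooth modification $\pi\colon X'\to X$, we apply $e_X(Z)=e_{X'}(\pi^{-1}Z)$ to a sufficiently small dense open subset $Z$ of the closure of $F$. We find that $\lambda_X(F)$ is the sum of $\lambda_{X'}$ over the orbits above $F$. For the blow-up with $c=2$ in the proof of Proposition \ref{prop.mu}, this is \textbf{(B)}.

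We obtain a homomorphism $\lambda\colon\tB(G)\to B$. It sends $\nv X$ to $e(X)$ for split $X$, hence by \textbf{(R1)} for all smooth $X$. In the other direction, $\lambda_X(F)$ maps to $\mu_X(F)$. So the two homomorphisms are inverse to each other.
\end{proof}

\section{Boundaries}
\label{sec.bdry}

In this section we write $[U]$ as a sum of local terms on an arbitrary compactification. We must allow the group to permute the branches of the boundary, since this happens for powers.

A \emph{pair} $(X,U)$ is a $G$-variety with a dense open subset. For modifications and neighborhoods of pairs we take the pre-image of $U$. A pair is
\begin{itemize}
\item \emph{regular} if $X$ is smooth and $D=X\setminus U$ is a normal crossing divisor;
\item \emph{strict} if, in addition, $X$ is split and $D$ is a union of smooth $G$-invariant divisors $D_i$ without common components.
\end{itemize}
Every pair has a strict modification: take a split modification, resolve the boundary, and perform the blow-ups of the barycentric subdivision.

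Let $I$ be a finite set with a continuous action of a profinite group $\Pi$, and $\Omega_j(I)$ the set of ordered partitions of $I$ into $j$ nonempty blocks. We define the virtual $\Pi$-set
\[ \varepsilon(I):=\sum_{j\ge 0}(-1)^j\,\Omega_j(I). \]
A virtual $\Pi$-set is determined by its \emph{marks}, the numbers of fixed points of open subgroups $\Pi'$. We have $\Omega_j(I)^{\Pi'}=\Omega_j(I/\Pi')$, and the ordered partitions of a set with $u$ elements have signed count $(-1)^u$. Thus
\begin{equation}
\label{eqn.marks}
|\varepsilon(I)^{\Pi'}|=(-1)^{|I/\Pi'|}.
\end{equation}

Let $(X,U)$ be regular, and $X_r$ the locus where $D$ has exactly $r$ geometric branches. We remove from the normal bundle of $X_r$ the hyperplanes tangent to the branches, and let $\cN^\circ$ be the disjoint union of the results, over $r\ge 0$. Let $Y_j\to\cN^\circ$ be the finite \'etale cover parametrizing ordered partitions of the set of branches into $j$ blocks, with projection $p_j\colon Y_j\to X$. We put
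\[ \nu_{X,U}(Z):=\sum_{j\ge 0}(-1)^j\mu_{Y_j}(p_j^{-1}Z). \]
By Lemma \ref{lem.mu}(ii), $\nu_{X,U}(F)$ is unchanged on passing to a neighborhood of $F$.

For a strict pair the covers are trivial. Suppose that the $D_i$ through $F$ have normal bundles $b_1,\dots,b_t$ along $F$, and let $c_1,\dots,c_s$ be the other summands of $T_FX$. By \eqref{eqn.marks} and Lemma \ref{lem.split}(iii),
\begin{equation}
\label{eqn.strict}
\nu_{X,U}(F)=(-1)^t\,(F_{b_1,\dots,b_t};c_1,\dots,c_s).
\end{equation}

\begin{prop}
\label{prop.nu}
If $\pi\colon (X',U')\to (X,U)$ is a modification of regular pairs, then $\nu_{X',U'}(\pi^{-1}F)=\nu_{X,U}(F)$ for every orbit $F$.
\end{prop}

\begin{proof}
By factorization, we may suppose that $\pi$ is the blow-up of a smooth center $C\supset F$ having normal crossings with $D$. We identify finite \'etale $G$-schemes over $F$ with finite $\Pi$-sets, where $\Pi$ is the fundamental group of the stack $[F/G]$. Let $I$ be the $\Pi$-set of branches through $F$, and $J\subseteq I$ the set of those containing $C$. By Lemmas \ref{lem.bundles} and \ref{lem.linear}, we may suppose that
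\[ X=V_1\oplus V_2\oplus L_J\oplus L_{I\setminus J},\qquad C=V_1\oplus L_{I\setminus J} \]
are vector bundles over $F$. Here, after a finite \'etale base change, $L_J$ and $L_{I\setminus J}$ are sums of lines $L_i$, and the $i$th branch is the vanishing locus of the coordinate in $L_i$.

Let $T\subset L_J\oplus L_{I\setminus J}$ be the locus where all these coordinates are nonzero. For $Z\subseteq V_2$ and a finite $\Pi$-set $\Lambda$, put
\[ h(Z,\Lambda):=\mu_{V_1\times V_2\times T\times \Lambda}(0\times Z\times T\times\Lambda), \]
with products over $F$. This is additive in both variables, and we extend it to virtual $\Lambda$. By definition,
\[ \nu_{X,U}(F)=h(0,\varepsilon(I)). \]
If $J=\emptyset$, then $\pi$ only blows up the origin in the factor $V_2$, and we conclude by Lemma \ref{lem.mu}(i).

Suppose $J\ne\emptyset$. Then the exceptional divisor is a new branch $e$. We stratify $\pi^{-1}F=\bP(V_2\oplus L_J)$ by the set $J'\subseteq J$ of vanishing coordinates. Along such a stratum the set of branches is
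\[ (I\setminus J)\sqcup J'\sqcup\{e\}, \]
with respective normal bundles $L_i$, $L_i\otimes\cO(1)$, and $\cO(-1)$. A point of $\cO(-1)^\circ$ is a nonzero vector of $V_2\oplus L_J$, and it trivializes $\cO(1)$. Hence the corresponding open and closed part of $\cN^\circ$ for $X'$ is canonically isomorphic to
\[ V_1\times V_2\times T\quad\text{if }J'\ne J,\qquad\quad V_1\times (V_2\setminus 0)\times T\quad\text{if }J'=J. \]
The locus over $F$ is cut out by the coordinate in $V_1$. Therefore
\[ \nu_{X',U'}(\pi^{-1}F)=h(V_2,\alpha)+h\bigl(V_2\setminus 0,\varepsilon(I\sqcup\{e\})\bigr), \]
where
\[ \alpha:=\sum_j(-1)^j\coprod_{J'\subsetneq J}\Omega_j\bigl((I\setminus J)\sqcup J'\sqcup\{e\}\bigr). \]
Let $\Pi'$ have $u$ orbits on $I\setminus J$ and $v\ge 1$ orbits on $J$. By \eqref{eqn.marks}, the mark of $\alpha$ at $\Pi'$ is
\[ \sum_{w<v}\binom vw(-1)^{u+w+1}=(-1)^{u+v}. \]
So $\alpha=\varepsilon(I)$. Likewise $\varepsilon(I\sqcup\{e\})=-\varepsilon(I)$, and the sum reduces to $h(0,\varepsilon(I))$.
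\end{proof}

For an arbitrary pair we can now define $\nu_{X,U}(Z)$, by taking the pre-image of $Z$ in a regular modification. As in Lemma \ref{lem.mu}, the result is compatible with modifications and neighborhoods. We put
\[ [U]:=\nu_{X,U}(X), \]
where $X$ is a normal projective equivariant compactification of $U$. Any two compactifications are dominated by a third, so $[U]$ is well defined. It is additive on disjoint unions. For projective $U$ it equals $\nv U$ and is a $G$-birational invariant.

For a projective strict pair we have
\begin{equation}
\label{eqn.class}
[U]=\sum_I(-1)^{|I|}\nv{\cN_I^\circ},
\end{equation}
where $\cN^\circ_I$ is the part of $\cN^\circ$ over the points lying on precisely the $D_i$ with $i\in I$. So $[U]$ extends the class of \cite[Defn.\ 5.4, Lemma 5.7]{BnG}.

The next statement extends \cite[Rmk.\ 5.16]{BnG} to our setting.

\begin{lemm}
\label{lem.generate}
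The group $\tB_n(G)$ is generated by the classes $[U]$, with $U$ smooth of pure dimension $n$. The generically free $U$ generate $\Burn_n(G)$.
\end{lemm}

\begin{proof}
We show, by induction on $\dim F$, that the span of the $[U]$ contains $(F_\beta;\gamma)$, for all sequences $\beta=(b_1,\dots,b_t)$ and $\gamma=(c_1,\dots,c_s)$ in $\Pic^G(F)$. Let $Z$ be a split projective $G$-variety with generic orbit $F$. Extend $b_i$ and $c_j$ to line bundles $L_i$ and $L'_j$ on $Z$, by taking reflexive hulls of equivariant coherent extensions. Let $U$ be the fiber product over $Z$ of all $L_i^\circ$ and all $L'_j$. Completing each factor to a $\bP^1$-bundle gives a strict pair.

We apply \eqref{eqn.strict}. Only generic points of torus orbits in the fibers contribute. In a factor $L_i^\circ$, the open orbit and the two boundary sections give the same symbol, with signs $+,-,-$. In a factor $L'_j$, the open orbit cancels against the section at infinity, and the zero section remains. Hence
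\[ [U]=(-1)^t\sum_{F'\subset Z}(F'_\beta;\gamma,T_{F'}Z), \]
with the sum over the orbits in $Z$. The term $F'=F$ is the given symbol, and the induction hypothesis applies to the others.

The kernel of the symbol in \eqref{eqn.strict} is the generic stabilizer of the component containing the point. This gives the second assertion.
\end{proof}

\section{Restrictions and products}
\label{sec.res}

Three operations can be written down directly on symbols.
\begin{itemize}
\item For any $\varphi\colon G'\to G$, we put
\[ \varphi^*(F;E):=\sum_{F'}(F';E|_{F'}), \]
where $F'$ runs over the $G'$-orbits in $F$.
\item For injective $\varphi$, we put
\[ \varphi_!(F;E):=(G\times^{G'}F;\,G\times^{G'}E). \]
\item For symbols for groups $G_1$ and $G_2$, we put
\[ (F_1;E_1)\boxtimes(F_2;E_2):=\sum_F(F;E_1\oplus E_2), \]
where $F$ runs over the $(G_1\times G_2)$-orbits of generic points of $F_1\times_kF_2$.
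\end{itemize}
The first and third extend \cite[\S\S 6--7]{struct}.

\begin{prop}
\label{prop.easy}
These formulas define additive, respectively biadditive, maps of Burnside groups. They are compatible with $\mu$ and $\nu$, for restricted, induced, and product varieties. In particular, they are compatible with $\nv X$ and $[X]$.
\end{prop}

\begin{proof}
Each formula takes an instance of \textbf{(V)} or \textbf{(B)} to a sum of such instances. The three constructions preserve modifications, split varieties, and strict pairs, so it suffices to compare the symbols $(F;T_FX)$ and \eqref{eqn.strict}. For restriction and induction this is immediate.

For products, consider a point of $F_1\times F_2\subset X_1\times X_2$. Its normal space is the sum of $T_{F_1}X_1\oplus T_{F_2}X_2$ and of its normal space in $F_1\times F_2$, and inertia acts trivially on the latter. So only the generic points of $F_1\times F_2$ contribute, and they give the stated formula.
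\end{proof}

\section{Quotients}
\label{sec.quot}

Let $N$ be a normal subgroup of $G$. The orbits of $G$ in $X$ correspond bijectively to those of $G/N$ in $X/N$.

\begin{prop}
\label{prop.q}
There is a homomorphism $q\colon\tB_n(G)\to\tB_n(G/N)$ such that
\[ q(\mu_X(Z))=\mu_{X/N}(Z/N) \]
for every $G$-variety $X$ and every invariant subset $Z$.
\end{prop}

\begin{proof}
We check that $X\mapsto\nv{X/N}$ satisfies the relations of Theorem \ref{thm.pres}. The quotient of a modification is a modification, which gives \textbf{(R1)}. Since $(X\times\A^1)/N=(X/N)\times\A^1$, Lemma \ref{lem.mu}(iii) gives \textbf{(R3)}.

The henselization of $X/N$ at the image of $x$ is the ring of invariants of the henselization of $X$ at $x$, for the stabilizer of $x$ in $N$. So if $W\to X$ is a neighborhood of $F$, then the \'etale locus of $W/N\to X/N$ is a neighborhood of $F/N$. Lemma \ref{lem.mu}(ii) gives \textbf{(R2)}.

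We obtain $q$, with $q\nv X=\nv{X/N}$ for smooth $X$, and then for all $X$ by resolution. The formula follows for locally closed $Z$. Both sides come from finitely supported functions on orbits, so it holds for all $Z$.
\end{proof}

We describe $q$ on a symbol $(F;E)=(F;b_1,\dots,b_r)$, with $E=\bigoplus L_i$. For $m\in\bZ^r$, write $m\cdot b=\sum m_ib_i$. Put
\[ \overline F:=F/N,\qquad M:=\{m\in\bZ^r\mid m\cdot b\text{ is trivial on }H\cap N\}. \]
For $m\in M$, the line bundle $L^m=\bigotimes L_i^{m_i}$ descends to $\overline F$, and we denote its class there again by $m\cdot b$. For $m\notin M$, it has no nonzero $N$-invariant sections. The coordinate ring of $E$ is the sum of the $L^{-m}$ with all $m_i\ge 0$. Therefore $E/N$ is a twisted affine toric variety over $\overline F$, with cone and cocharacter lattice
\[ \sigma:=\bR_{\ge 0}^r,\qquad M^\vee\supseteq\bZ^r. \]

Let $\Sigma$ be a projective subdivision of $\sigma$ that is smooth with respect to $M^\vee$. It defines a toric fibration $X_\Sigma$ over $\overline F$, which is a split modification of $E/N$. For $\rho\in\Sigma$ of dimension $s$, complete its primitive generators to a basis of $M^\vee$, and let $m^{(1)},\dots,m^{(r)}$ be the dual basis. The generic point of the torus orbit attached to $\rho$ has symbol
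\[ \fs_\rho:=\bigl(\overline F_{m^{(s+1)}\cdot b,\dots,m^{(r)}\cdot b}\,;\ m^{(1)}\cdot b,\dots,m^{(s)}\cdot b\bigr). \]
We write $\rho^\circ$ for the relative interior of $\rho$.

\begin{prop}
\label{prop.formula}
Let $\tau$ be a face of $\sigma$, with torus orbit $O_\tau\subset E$. Then
\[ q(\mu_E(O_\tau))=\sum_{\rho\in\Sigma,\ \rho^\circ\subseteq\tau^\circ}\fs_\rho. \]
In particular,
\[ q(F;b_1,\dots,b_r)=\sum_{\rho\in\Sigma,\ \rho^\circ\subseteq\sigma^\circ}\fs_\rho. \]
\end{prop}

\begin{proof}
The pre-image of $O_\tau/N$ in $X_\Sigma$ is the union of the torus orbits with $\rho^\circ\subseteq\tau^\circ$. Apply Proposition \ref{prop.q} and Lemma \ref{lem.split}(iii).
\end{proof}

\begin{exam}
Suppose that $N$ has order $2$, acts trivially on $F$, and acts by $-1$ on both $L_1$ and $L_2$. Then $M^\vee=\bZ^2+\bZ(\frac12,\frac12)$. Subdividing at $(\frac12,\frac12)$, we get
\[ q(F;b_1,b_2)=(\overline F;2b_1,b_2-b_1)+(\overline F;2b_2,b_1-b_2)+(\overline F_{b_1-b_2};2b_2). \]
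\end{exam}

\begin{theo}
\label{thm.quot}
For every $G$-variety $U$ we have $q[U]=[U/N]$.
\end{theo}

\begin{proof}
After compactifying and modifying, it suffices to prove that
\[ q(\nu_{X,U}(F))=\nu_{X/N,U/N}(F/N) \]
for a strict pair $(X,U)$ and an orbit $F$. Neighborhoods pass to quotients, as we saw above. So by Lemma \ref{lem.linear} we may take $X=E$, with boundary the union of the first $t$ coordinate hyperplanes. Let $\tau$ be the face of $\sigma$ spanned by the last $r-t$ basis vectors. By \eqref{eqn.strict} and Proposition \ref{prop.formula},
\begin{equation}
\label{eqn.left}
q(\nu_{X,U}(F))=(-1)^t\,q(\mu_E(O_\tau))=(-1)^t\sum_{\eta^\circ\subseteq\tau^\circ}\fs_\eta.
\end{equation}
Here and below, $\rho$, $\eta$, $\theta$ denote cones of $\Sigma$.

The pre-image of $U/N$ in $X_\Sigma$ defines a strict pair. Its boundary divisors correspond to the rays outside $\tau$. The intersection $\rho\cap\tau$ is the face of $\rho$ spanned by its rays in $\tau$. By \eqref{eqn.strict}, the torus orbit of $\rho$ contributes
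\[ (-1)^{\dim\rho-\dim(\rho\cap\tau)}\,\fs_{\rho\cap\tau}. \]
Hence
\begin{equation}
\label{eqn.right}
\nu_{X/N,U/N}(F/N)=\sum_{\eta\subseteq\tau}(-1)^{\dim\eta}f(\eta)\,\fs_\eta,
\qquad
f(\eta):=\sum_{\substack{\rho^\circ\subseteq\sigma^\circ\\ \rho\cap\tau=\eta}}(-1)^{\dim\rho}.
\end{equation}
Put $g(\eta):=(-1)^{t+\dim\eta}$ if $\eta^\circ\subseteq\tau^\circ$, and $g(\eta):=0$ otherwise. To identify \eqref{eqn.left} with \eqref{eqn.right}, it is enough to show $f=g$.

Fix $\theta\subseteq\tau$. Modulo the span of $\theta$, the cones $\rho\supseteq\theta$ form a fan. Its support is the image of $\sigma$, a convex cone of dimension $r-\dim\theta$. The relative interiors of the images of those $\rho$ with $\rho^\circ\subseteq\sigma^\circ$ partition the interior of this cone, which is an open cell. Taking Euler characteristics with compact support, we find
\[ \sum_{\theta\subseteq\eta\subseteq\tau}f(\eta)=\sum_{\rho\supseteq\theta,\ \rho^\circ\subseteq\sigma^\circ}(-1)^{\dim\rho}=(-1)^r. \]
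The same argument, with $\tau$ in place of $\sigma$, gives
\[ \sum_{\theta\subseteq\eta\subseteq\tau}g(\eta)=(-1)^t(-1)^{r-t}=(-1)^r. \]
Descending induction on $\theta$ gives $f=g$.
\end{proof}

\section{Powers and norms}
\label{sec.pow}

Write $G_m:=G\wr\fS_m$. We equip $\prod_{m\ge 0}\tB(G_m)$ with the product given by $\boxtimes$, followed by induction from $G_i\times G_j$ to $G_{i+j}$. This product is associative and commutative, with unit $[\Spec(k)]$, as one checks on classes of varieties by Proposition \ref{prop.easy}. Let $A$ be the multiplicative group of elements whose component of index $0$ is $1$.

\begin{prop}
\label{prop.P}
There is a homomorphism $P=(P_m)_m\colon\tB(G)\to A$ such that $P_m\nv X=\nv{X^m}$ for every $G$-variety $X$.
\end{prop}

\begin{proof}
For $Z\subseteq X$ closed, define elements of $A$ by
\[ p_X(Z):=\bigl(\mu_{X^m}(Z^m)\bigr)_{m\ge 0},\qquad p(X):=p_X(X). \]
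We decompose $X^m$ according to the number $i$ of coordinates in $Z$, and put $j=m-i$. The \'etale morphism
\[ G_m\times^{G_i\times G_j}(X^i\times X^j)\to X^m \]
maps the subscheme induced from $Z^i\times(X\setminus Z)^j$ isomorphically onto the $i$th piece. By Lemma \ref{lem.mu}(ii) and Proposition \ref{prop.easy},
\begin{equation}
\label{eqn.exp}
p(X)=p_X(Z)\,p(X\setminus Z).
\end{equation}

We verify the relations of Theorem \ref{thm.pres} for $p$. Clearly $p(\emptyset)=1$. Powers of a modification are modifications, which gives \textbf{(R1)}. In the situation of \textbf{(R2)}, the morphism $W^m\to X^m$ is \'etale and is an isomorphism over $Z^m$. So $p_W(f^{-1}Z)=p_X(Z)$, and \textbf{(R2)} follows from \eqref{eqn.exp}.

For $m\ge 1$, the permutation representation $\A^m$ has a trivial summand. Thus
\[ (X\times\A^1)^m\cong (X^m\times\A^{m-1})\times\A^1, \]
with trivial $G_m$-action on the last factor, and $(X\times\{0\})^m$ lies over $0$. Lemma \ref{lem.mu}(iii) gives $p_{X\times\A^1}(X\times\{0\})=1$, and \textbf{(R3)} follows from \eqref{eqn.exp}.

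This defines $P$. The formula for singular $X$ follows by resolution.
\end{proof}

\begin{theo}
\label{thm.pow}
For every $G$-variety $U$ we have $P_m[U]=[U^m]$.
\end{theo}

\begin{proof}
After compactifying and modifying, we have a projective strict pair $(X,U)$. Let $\cN_+$, respectively $\cN_-$, be the disjoint union of the $\cN^\circ_I$ with $|I|$ even, respectively odd. By \eqref{eqn.class},
\[ P[U]=p(\cN_+)\,p(\cN_-)^{-1}. \]

The pair $(X^m,U^m)$ is regular for $G_m$, and its variety $\cN^\circ$ is $(\cN_+\sqcup\cN_-)^m$. Consider the open and closed piece
\[ \cN^\circ_{I_1}\times\dots\times\cN^\circ_{I_m}, \]
with stabilizer $Q\subseteq G_m$. Over it, the cover $Y_j$ is the product with the $Q$-set $\Omega_j(I_1\sqcup\dots\sqcup I_m)$. Since the $D_i$ are $G$-invariant, $Q$ acts on $I_1\sqcup\dots\sqcup I_m$ only by permuting the indices $1,\dots,m$. So the number of orbits of a subgroup of $Q$ on this set has the same parity as its number of orbits on
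\[ J:=\{a\mid |I_a|\text{ is odd}\}. \]
By \eqref{eqn.marks}, we may replace $\varepsilon(I_1\sqcup\dots\sqcup I_m)$ by $\varepsilon(J)$. Collecting the pieces according to $j=|J|$, we obtain
\[ [U^m]=\sum_{i+j=m}\nv{\cN_+^i}\cdot\sum_{\ell\ge 0}(-1)^\ell\nv{\cN_-^j\times\Omega_\ell(\{1,\dots,j\})}. \]

The set $\Omega_\ell(\{1,\dots,j\})$ is the disjoint union of the $G_j/(G_{j_1}\times\dots\times G_{j_\ell})$, over positive integers with $j_1+\dots+j_\ell=j$. So the inner sum is the $j$th component of
\[ \sum_{\ell\ge 0}(-1)^\ell\bigl(p(\cN_-)-1\bigr)^\ell=p(\cN_-)^{-1}. \qedhere \]
\end{proof}

\begin{lemm}
\label{lem.poly}
A polynomial map $f$ of abelian groups that vanishes on a generating submonoid is zero.
\end{lemm}

\begin{proof}
Let $a$ and $b$ lie in the submonoid. The sequence $f(a+jb)$, $j\in\bZ$, vanishes for $j\ge 0$ and is annihilated by a power of the difference operator. So $f(a-b)=0$.
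\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The map $\varphi^*$ is given by Proposition \ref{prop.easy}. The functor $\varphi_!$ is the quotient by $\ker(\varphi)$, followed by induction. So Propositions \ref{prop.easy} and \ref{prop.q} and Theorem \ref{thm.quot} give the map $\varphi_!$.

The maps $P_m$ are given by Proposition \ref{prop.P} and Theorem \ref{thm.pow}. The iterated difference of $P$ at $a$, along $a_0,\dots,a_m$, is
\[ P(a)\prod_{i=0}^m(P(a_i)-1). \]
Its $m$th component vanishes, so $P_m$ is polynomial.

If $\varphi$ is injective, of index $m$, then a choice of coset representatives gives an embedding $\iota\colon G\to G'\wr\fS_m$ with $\varphi_*X\cong\iota^*(X^m)$. We put $\varphi_*:=\iota^*\circ P_m$.

All these maps are compatible with both $[X]$ and $\nv X$. Uniqueness follows from Lemmas \ref{lem.generate} and \ref{lem.poly}. In the cases listed at the end of the theorem, the functor takes generically free actions of pure dimension $n$ to generically free actions of the indicated dimension. The same two lemmas, applied to the projections to the other summands, give the assertions about $\Burn_n$.

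Finally, suppose that $N=\ker(\varphi)$ is nontrivial. The representation $V_0:=k[G']/k[G']^N$ of $G'$ is faithful and has no nonzero $N$-invariants. Put $V:=V_0\oplus V_0$. Let $X:=\bP(V\oplus 1)$, and let $X'$ be its blow-up at the origin, so that $[X]=[X']$. We have
\[ X^N=\{0\}\sqcup\bP(V)^N,\qquad X'^N\cong\bP(V)^N\sqcup\bP(V)^N. \]
Over $\bar k$, all eigenspaces of $N$ in $V$ have even dimension, so $\bP(V)^N$ has no isolated points. As a variety, $\varphi_*X$ is a positive power of $X^N$, and likewise for $X'$. Thus $\varphi_*X$ has an isolated point and $\varphi_*X'$ has none. Since $\tB_0(G)$ is free on the $G$-points of dimension $0$, we get $[\varphi_*X]\ne[\varphi_*X']$.
\end{proof}

\section{Applications}
\label{sec.appl}

Composites of sums, products, and the maps of Theorem \ref{thm.main} are polynomial. By Lemmas \ref{lem.generate} and \ref{lem.poly}, two such composites are equal whenever the corresponding constructions give isomorphic varieties. We record some consequences; for the terminology, see \cite{bouc} and \cite{tambara}.

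\begin{coro}
\
\begin{itemize}
\item[(i)] For every $n$, the assignment $G\mapsto\tB_n(G)$ is a biset functor. A $(G,G')$-biset $\Omega$ acts by $[X]\mapsto[(\Omega\times X)/G']$.
\item[(ii)] The rings $\tB(G')$, for $G'\subseteq G$, form a Tambara functor under restriction, induction, and norm.
\item[(iii)] There are maps $\Sym^m\colon\tB(G)\to\tB(G)$ with $\Sym^m[X]=[X^m/\fS_m]$ and
\[ \Sym^m(a+b)=\sum_{i+j=m}\Sym^i(a)\Sym^j(b). \]
\end{itemize}
\end{coro}

\begin{proof}
A transitive biset acts on varieties as $\varphi_!\psi^*$, where $\varphi$ and $\psi$ are the projections from a subgroup of $G\times G'$. The product in (ii) is $\boxtimes$, restricted to the diagonal. The map $\Sym^m$ is $P_m$, followed by restriction to $G\times\fS_m$ and the quotient by $\fS_m$.

The required identities come from isomorphisms of varieties. For (i), this is the associativity of balanced products. For (ii), these are the composition, base change, and distributivity isomorphisms for pullback and its two adjoints, applied to $G$-varieties over finite $G$-sets. For (iii), it is the decomposition of a symmetric power of a disjoint union.
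\end{proof}

The relations \textbf{(V)} and \textbf{(B)} involve only symbols with $r\ge 1$. So $\Burn_n(G)$ is the direct sum of the free group on symbols with $r=0$ and the span of the other symbols. For projective $X$, the first component of $[X]$ is just the $G$-birational type. The computable obstructions come from the second component, which we denote by $[X]^+$. The next statement shows that passing to subquotients of $G$ yields no further obstruction of this kind.

\begin{coro}
Let $X$ and $Y$ be projective $G$-varieties of dimension $n$, with generically free actions and $[X]^+=[Y]^+$. Then, for every $G'\subseteq G$ and every normal subgroup $N$ of $G'$,
\[ [X/N]^+=[Y/N]^+\in\Burn_n(G'/N). \]
\end{coro}

\begin{proof}
Restriction preserves both summands. By Proposition \ref{prop.formula}, so does $q$.
\end{proof}

\begin{exam}
Let $V$ be a faithful representation of $G'\subseteq G$, and $\varphi$ the inclusion. The projective variety $\varphi_*\bP(V\oplus 1)$ contains $\Ind_{G'}^GV$ as a dense open subset. Hence the class of an induced linear action is a norm:
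\[ [\bP(\Ind_{G'}^GV\oplus 1)]=\varphi_*[\bP(V\oplus 1)]. \]
\end{exam}

\begin{thebibliography}{99}

\bibitem{AT}
D.~Abramovich and M.~Temkin.
Functorial factorization of birational maps for qe schemes in characteristic 0.
\emph{Algebra Number Theory}, 13:379--424, 2019.

\bibitem{bittner}
F.~Bittner.
The universal Euler characteristic for varieties of characteristic zero.
\emph{Compos. Math.}, 140:1011--1032, 2004.

\bibitem{bouc}
S.~Bouc.
\emph{Biset functors for finite groups}, volume 1990 of \emph{Lecture Notes in Math.}
Springer, 2010.

\bibitem{GLM}
S.~M. Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez.
A power structure over the Grothendieck ring of varieties.
\emph{Math. Res. Lett.}, 11:49--57, 2004.

\bibitem{KPT}
M.~Kontsevich, V.~Pestun, and Yu. Tschinkel.
Equivariant birational geometry and modular symbols.
\emph{J. Eur. Math. Soc.}, 25:153--202, 2023.

\bibitem{KoT}
M.~Kontsevich and Yu. Tschinkel.
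Specialization of birational types.
\emph{Invent. Math.}, 217:415--432, 2019.

\bibitem{BnG}
A.~Kresch and Yu. Tschinkel.
Equivariant birational types and Burnside volume, 2020.
\texttt{arXiv:2007.12538}.

\bibitem{struct}
A.~Kresch and Yu. Tschinkel.
Equivariant Burnside groups: structure and operations, 2021.
\texttt{arXiv:2105.02929}.

\bibitem{toric}
A.~Kresch and Yu. Tschinkel.
Equivariant Burnside groups and toric varieties, 2021.
\texttt{arXiv:2112.05123}.

\bibitem{survey}
A.~Kresch and Yu. Tschinkel.
Invariants in equivariant birational geometry, 2026.
\texttt{arXiv:2602.23998}.

\bibitem{tambara}
D.~Tambara.
On multiplicative transfer.
\emph{Comm. Algebra}, 21:1393--1420, 1993.

\bibitem{TYZ}
Yu. Tschinkel, K.~Yang, and Zh. Zhang.
Combinatorial Burnside groups, 2021.
\texttt{arXiv:2112.12801}.

\end{thebibliography}

\end{document}
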